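# Model Selection for Mixtures Without a Misspecification Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixture models with misspecified components overestimate the number of subpopulations as data accumulate. Robust criteria avoid this by asking the user how large the misspecification is. We show that this information is unnecessary when the misspecification is smooth. Suppose the component log-densities are entire functions of finite order but are otherwise unknown. The components may then overlap arbitrarily and lie far from any given parametric family. We construct an estimator, with no tuning parameter, that almost surely finds their number. If no log-ratio of two components is a polynomial, it also recovers these nonparametric components at the nearly parametric rate $N^{-1/2+o(1)}$. We determine exactly when polynomial rates are possible, and we find the exponent of the smallest detectable separation. For Gaussian components with band-limited tilts in dimension $D$, order $D$ observations are necessary and sufficient. The main tool is a quantitative form of Borel's theorem on sums of exponentials.

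## 1 Introduction

Mixture models are used to find subpopulations, such as cell types, whose number $K_o$ is of scientific interest. Minimax theory for selecting $K_o$ is available when the components are exactly Gaussian with known covariance (Gassiat and Naulet, 2026). In applications, however, the component family is rarely correct. Likelihood-based methods then use extra components to repair the fit, and the posterior on the number of components can diverge under arbitrarily slight misspecification (Cai et al., 2021).

One response is to tolerate a prescribed amount of misfit. Miller and Dunson (2019) do so for the mixture as a whole. Li and Huggins (2024) and Li et al. (2026) do so for each component. They prove consistency when the tolerance $\rho$ exceeds the true misspecification and every smaller model fits poorly relative to $\rho$. Such a value need not exist when the components overlap. When it does exist, it must be found from labeled data or by a heuristic.

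A second response is to make the components nonparametric and add structure. Examples are conditional independence (Hall and Zhou, 2003; Allman et al., 2009), symmetry (Hunter et al., 2007), dependence between observations (Gassiat and Rousseau, 2016), and separation (Aragam et al., 2020; Aragam and Yang, 2023). Even under separation, recovery can be hard. For two Gaussian convolutions with disjoint mixing supports, accuracy $\epsilon$ requires $(1/\epsilon)^{\Omega(\log\log 1/\epsilon)}$ observations (Aragam and Tai, 2023).

In this paper we restrict the smoothness of the misspecification and leave its size free. We prove four results.

1. If the component log-densities are entire functions of finite order, a single estimator is strongly consistent for $K_o$. It recovers the components at rate $N^{-1/2+o(1)}$ unless some log-ratio is a polynomial (Theorem 1).
2. If the log-densities have growth order $s$ on a complex ball of radius $R$, the smallest detectable separation is $\min\{R,(\log N)^{1/s}\}^{-1+o(1)}$ (Theorem 2).
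3. If the log-ratios have degree at least $d$, polynomial minimax rates hold exactly when $d>s$ (Theorem 3).
4. For smoothly tilted Gaussian components, the sample complexity of selecting $K_o$ is linear in the dimension (Theorem 4).

The underlying uniqueness statement is a theorem of Borel (1897), which Fraiman et al. (2024, Theorem 3.3) have applied to the identifiability of mixtures. We claim no novelty for it. Our contribution is the stability theory and its statistical consequences. Our proofs make the classical device of eliminating exponentials by differentiation quantitative. Related estimates in complex analysis are due to Cartan (1928), Tijdeman (1971), and Coman and Poletsky (2007). To our knowledge, no earlier result gives nearly parametric recovery of overlapping nonparametric components from smoothness alone.

## 2 Setting and Motivation

Let $x_1,\dots,x_N$ be independent draws from $P_o=\sum_{k=1}^{K_o}\pi_{ok}P_{ok}$ on $\mathcal X\subseteq\mathbb R^D$. The weights are positive and the $P_{ok}$ are distinct, with densities $p_{ok}$. We assume that $\mathcal X$ contains a cube, which after an affine change of coordinates is $\mathbb B=[-1,1]^D$. Put $g_{ok}=\log(\pi_{ok}p_{ok})$. For any list $g=(g_1,\dots,g_K)$ write
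$$p_g=\sum_{k=1}^K e^{g_k}.$$
The goal is to recover $K_o$ and the list $g_o$.

**Assumption 1.** Each $g_{ok}$ extends to an entire function on $\mathbb C^D$ of finite order. That is, $|g_{ok}(z)|\le C\exp(|z|^s)$ for some unknown $C$ and $s$.

The assumption covers Gaussian and Gumbel densities and all densities proportional to the exponential of a polynomial. It also covers any of these multiplied by $e^{b}$, where $b$ is bounded and band-limited. On a bounded sample space the permitted densities are dense in total variation. A component may therefore be strongly skewed or multimodal.

To see why $K_o$ can be recovered, consider $e^{x}+e^{-x}$. Each term has an entire logarithm, but the logarithm of the sum is singular at $\pm i\pi/2$. Mixing destroys a regularity that misspecification need not destroy.

**Proposition 1.**

(a) (Borel.) Let $g$ and $h$ be lists of entire functions that are real on $\mathbb R^D$. Suppose that within each list no two functions differ by a constant. If $p_g=p_h$ on $\mathbb B$, then $g$ and $h$ agree up to order.

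(b) Let $R<\infty$. Every density whose logarithm extends holomorphically to $\{|\operatorname{Im}z|<R\}$ is a mixture of two distinct densities with the same property.

Thus the word "entire" cannot be weakened to "analytic" in part (a). Part (a) gives no rate, because a mixture can be approximated extremely well by a single permitted component.

## 3 Smoothness-Based Model Selection

For $s>0$, $A\ge1$ and $3\sqrt D<R\le\infty$, let $\mathcal M_K(s,A,R)$ be the set of lists $g=(g_1,\dots,g_K)$ of functions that are holomorphic on $\{|z|<R\}$, real at real points, and satisfy
$$|g_k(z)-g_k(0)|\le A\exp(A|z|^s),\qquad g_k(0)\ge-A,\qquad p_g(0)\le e^A .$$
These sets are compact under locally uniform convergence, and they are empty for $K>e^{2A}$. Merging two proportional terms $e^{g_k}$ and $e^{g_l}$ gives a member of $\mathcal M_{K-1}(s,A,R)$.

Let $\varphi_j$ run over the orthonormal product Legendre polynomials on $\mathbb B$ of degree at most $\lceil\log N\rceil$ in each coordinate. Define
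$$\hat p=\sum_j\Big\{\frac1N\sum_{n:\,x_n\in\mathbb B}\varphi_j(x_n)\Big\}\varphi_j,\qquad \epsilon_N=\frac{(\log N)^{D+1}}{\sqrt N}.$$
Write $\|\cdot\|$ for the norm of $L^2(\mathbb B)$, and say that $g$ *fits* if $\|\hat p-p_g\|\le\epsilon_N$. This cutoff accounts for sampling error only.

**Algorithm 1.**

1. Find the least integer $\hat L\ge1$ such that some member of $\bigcup_K\mathcal M_K(\hat L,\hat L,\infty)$ fits.
2. Find the least $\hat K$ such that some member of $\mathcal M_{\hat K}(\hat L,\hat L,\infty)$ fits.
3. Return $\hat K$ and a member $\hat g$ of that set minimizing $\|\hat p-p_{\hat g}\|$.

If nothing fits, the output is arbitrary. The *fixed-class version* skips step 1 and uses given values of $(s,A,R)$. Searching through a sequence of compact classes is an idea from Dembo and Peres (1994).

## 4 Model Selection Consistency

### 4.1 A General Consistency Result

Let $M_r(f)=\max_{|z|\le r}|f(z)|$, where $z$ is complex. For two lists of equal length define
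$$\ell_r(g,h)=\min_\sigma\max_k M_r(g_k-h_{\sigma(k)}),$$
where $\sigma$ ranges over permutations. Let $\ell(g,h)$ be the same quantity with the supremum over $\mathbb B$ in place of $M_r$.

**Theorem 1.** Under Assumption 1, Algorithm 1 has the following properties almost surely.

(a) $\hat K=K_o$ for all large $N$, and $\ell_r(\hat g,g_o)\to0$ for every $r$.

(b) If no difference $g_{ok}-g_{ol}$ with $k\ne l$ is a polynomial, then $\ell_r(\hat g,g_o)=O(N^{-1/2+\eta})$ for every $r$ and every $\eta>0$.

No bound on $K_o$, the weights, the overlap or the misspecification is used. When $\mathcal X$ is bounded, the weights and the normalized component densities inherit the rate in (b).

The condition in (b) holds with probability one under a standard nonparametric prior.

**Corollary 1.** Consider a prior that draws $K$, positive weights and Gaussian densities $f_1,\dots,f_K$ in any way. Let the $k$th component be proportional to $f_ke^{W_k}$, where the $W_k$ are centered Gaussian processes with covariance $\exp(-|x-y|^2/2)$, independent of each other and of the rest. For prior-almost every truth, both parts of Theorem 1 apply, and the posterior probability of $K_o$ tends to one almost surely.

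The proof of Theorem 1 has two parts. Compactness and Proposition 1 show that the algorithm settles on one class and on $K_o$. An inverse bound then converts the error in the mixture into an error in the components. The second part is the main work, and we state it next.

### 4.2 Bounding the Component-Level Error

For an integer $d\ge1$, measure how far the log-ratios are from polynomials of degree below $d$ by
$$\Delta_d(g)=\min_{k\ne l}\ \inf_{\deg Q<d}\ \sup_{\mathbb B}|g_k-g_l-Q| ,$$
with $\Delta_d(g)=\infty$ when $K=1$. The quantity $\Delta_1(g)$ is positive whenever no two terms are proportional, however much they overlap.

**Proposition 2.** Fix $s,A,D,d$, $\eta>0$ and $r\ge2\sqrt D$. There is $t_0$ with the following property. Let $g\in\mathcal M_K(s,A,R)$ and $h\in\mathcal M_{K'}(s,A,R)$ with $K'\le K$. Suppose that $t_0\le t\le R$, $1\le T\le t^{s-\eta}$, and
$$\Delta_d(g)\ge Tt^{\eta-d},\qquad \|p_g-p_h\|\le\exp(-t^s).$$
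Then $K'=K$ and $\ell_r(g,h)\le e^{-T}$.

**Proposition 3.** Fix $s,A,D,K$, $r\ge2\sqrt D$, $\Delta>0$ and an integer $d>s$. There are constants $C$ and $\alpha>0$ such that
$$\ell_r(g,h)\le C\|p_g-p_h\|^{\alpha}$$
for all $g,h\in\mathcal M_K(s,A,\infty)$ with $\Delta_d(g)\ge\Delta$. One can take $\alpha>1-C_Ks/d$, where $C_K$ depends only on $K$.

The exponent in Proposition 3 tends to one as $d\to\infty$. This is the source of the nearly parametric rate.

### 4.3 Optimality

The next result allows a finite radius of analyticity.

**Theorem 2.** Fix $s,A,D$ and $\eta\in(0,1)$, and let $r_N=\min\{R,(\log N)^{1/s}\}$. There is $r_0$ such that the following hold whenever $r_N\ge r_0$.

(a) If $g_o\in\mathcal M_{K_o}(s,A,R)$ and $\Delta_1(g_o)\ge r_N^{-1+\eta}$, then the fixed-class estimator satisfies $\Pr(\hat K\ne K_o)\le N^{-2}$.

(b) Let $\mathcal X=\mathbb B$ and let $A$ be sufficiently large in terms of $s$ and $D$. There are densities $p_h$ and $p_g$, with $h\in\mathcal M_1(s,A,R)$, $g\in\mathcal M_2(s,A,R)$ and $\Delta_1(g)\ge r_N^{-1}$, such that every estimator of $K_o$ errs with probability at least $1/3$ at one of them.

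The constant $A$ bounds the size of the misspecification, but it does not affect the exponent. It also behaves differently from a tolerance $\rho$. Choosing $\rho$ too large causes underfitting at every sample size. When $R=\infty$, choosing $A$ or $s$ too large only increases the sample size needed.

**Theorem 3.** Let $\mathcal X=\mathbb B$. Fix $K\ge2$, $s>0$, $d\ge1$ and $0<\Delta\le2^{-d}$, and let $A$ be sufficiently large. Let $\delta_N$ be the minimax expected loss $\ell$ over all $g\in\mathcal M_K(s,A,\infty)$ such that $p_g$ is a density and $\Delta_d(g)\ge\Delta$.

(a) If $d\le s$, then $\log(1/\delta_N)=(\log N)^{d/s+o(1)}$, and $\delta_N$ decays more slowly than every power of $N$.

(b) If $d>s$, then, with $\alpha$ as in Proposition 3,
$$N^{-(1-s/d)/2-o(1)}\le\delta_N\le N^{-\alpha/2+o(1)}.$$

So the exponent falls short of $1/2$ by an amount of order $s/d$, and the exception in Theorem 1(b) cannot be removed. The hard cases have log-ratios of low degree, as an exactly Gaussian mixture does. Once the components are modeled nonparametrically, generic smooth misspecification makes them easier to recover.

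### 4.4 High Dimensions

The constants above depend on $D$. Li and Huggins (2024) point out that estimating a Kullback–Leibler discrepancy can require exponentially many observations in $D$. For smoothly tilted Gaussian components, no such cost is needed to select $K_o$.

Let $\phi$ be the standard normal density on $\mathbb R^D$. Let $\mathcal H_K(A)$ be the set of probability densities $\phi\sum_{k=1}^Ke^{a_k}$ with
$$a_k(x)=c_k+\mu_k^\top x+b_k(x),\qquad b_k(x)=\int\cos(\omega^\top x+\theta)\,\nu_k(d\omega,d\theta).$$
Here $|c_k|\le A$, $|\mu_k|\le A$, and $\nu_k$ is a measure of mass at most $A$ supported on $\{|\omega|\le A\}$. Again $K\le e^{2A}$.

Let $d_H(P,Q)$ be the supremum of $|P(S)-Q(S)|$ over halfspaces $S$, and let $\hat P_N$ be the empirical distribution. Let $\hat K(\epsilon)$ be the least $K$ such that some $q\in\mathcal H_K(A)$ has $d_H(\hat P_N,q)\le\epsilon$.

**Theorem 4.** For all $A\ge1$ and $\Delta>0$ there is $\epsilon_0>0$, independent of $D$, with the following property. Let $p\in\mathcal H_{K_o}(A)$ satisfy $\operatorname{var}_\phi(a_k-a_l)\ge\Delta^2$ for all $k\ne l$. Suppose the data distribution is within total variation distance $\rho\ge0$ of $p$. If
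$$\epsilon:=\rho+C_0\sqrt{\{D+\log(1/\beta)\}/N}<\epsilon_0,$$
where $C_0$ is an absolute constant, then $\hat K(\epsilon)=K_o$ with probability at least $1-\beta$.

Conversely, suppose $A\ge2$, $\Delta\le2$ and $N\le D/4$. Then every estimator errs with probability at least $1/3$ for some such $p$, even with $\rho=0$.

## 5 Practical Considerations

**Residual misspecification.** Suppose $P_o$ is only within total variation distance $\rho$ of a distribution covered by Theorem 2(a). Running the estimator on $N'=\min(N,\lfloor\rho^{-1/2}\rfloor)$ observations gives that guarantee with $N'$ in place of $N$ and an additional error probability of at most $\rho^{1/2}$. Here $\rho$ needs to cover only the part of the misspecification that is not smooth.

**Limitations.** Assumption 1 is strong. Skew-normal and Student densities have a finite radius of analyticity, so they fall under Theorem 2, and only when that radius is large enough. Our constants grow quickly with the number of components. The estimators involve nonconvex optimization, and we make no claim about computation or about performance at moderate sample sizes. The exact exponent in Theorem 3(b) remains open.

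## Appendix A. Technical Lemmas

We use Cauchy's estimates, Harnack's inequality, Hadamard's three-circles theorem and the Borel–Carathéodory inequality in their textbook forms. Lemmas 2–5 concern functions of one complex variable $\zeta$. Holomorphic on a closed ball means holomorphic on a neighborhood of it.

**Lemma 1 (propagation of smallness).** Fix $r\ge\sqrt D$, $\kappa\in(0,1)$ and $\mu>0$. There is $R_0$ such that for every $H$ there is $C$ with the following property. If $F$ is holomorphic on $\{|z|\le R_0\}\subset\mathbb C^D$ with $M_{R_0}(F)\le H$, and $E\subseteq\mathbb B$ has Lebesgue measure at least $\mu$, then
$$M_r(F)\le C\big(\sup\nolimits_E|F|\big)^{1-\kappa}.$$
The same bound holds with $\|F\|$ in place of $\sup_E|F|$.

*Proof.* A real polynomial $Q$ of degree at most $m$ satisfies $\sup_{\mathbb B}|Q|\le(4D|\mathbb B|/|E|)^m\sup_E|Q|$ (Brudnyi and Ganzburg, 1973). Bernstein's inequality, applied in each coordinate, gives $M_r(Q)\le(2r+1)^{Dm}\sup_{\mathbb B}|Q|$. Hence there is $C_1\ge2$, depending only on $D,r,\mu$, such that $M_r(Q)\le C_1^m\sup_E|Q|$ for all complex polynomials of degree below $m$.

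Take $R_0=rC_1^{1/\kappa}$ and $\epsilon=\sup_E|F|$. We may assume $0<\epsilon<1$. Let $m=\lceil\log(1/\epsilon)/\log(R_0/r)\rceil$, and let $Q$ be the Taylor polynomial of $F$ of degree $m-1$. Then $M_r(F-Q)\le2H(r/R_0)^m\le2H\epsilon$ and $C_1^m\le C_1\epsilon^{-\kappa}$. Therefore
$$M_r(F)\le C_1\epsilon^{-\kappa}(1+2H)\epsilon+2H\epsilon .$$
For the last claim, note that $|F|\le\|F\|$ on a subset of $\mathbb B$ of measure at least one. ∎

**Lemma 2 (two terms).** For each $\gamma>1$ there is $C$ with the following property. Let $r\ge C$, $R=r^\gamma$ and $\Lambda\ge\log r$. Let $u,w,G$ be holomorphic and bounded by $e^\Lambda$ on $|\zeta|\le R$. Suppose
$$M_2(u),\,M_2(w)\ge e^{-\Lambda},\qquad |G(0)|\le\Lambda,\qquad M_r(G)\ge C\Lambda .$$
Then $Y=uw'-u'w-G'uw$ satisfies $M_1(Y)\ge e^{-C\Lambda}$.

*Proof.* We first find a circle on which $u$ and $w$ are not small. On the disc $|\zeta|<8r$ write
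$$\Lambda-\log|u|=h+\sum_a\Gamma(\cdot,a),$$
where $h\ge0$ is harmonic, $\Gamma$ is the Green function of the disc, and $a$ runs over the zeros of $u$. At some point $\zeta_0$ with $|\zeta_0|\le2\le r$, the left side is at most $2\Lambda$.

We claim that each summand $U$ on the right satisfies
$$\frac1r\int_{2r}^{3r}\max_{|\zeta|=t}U(\zeta)\,dt\le c\,U(\zeta_0)$$
with $c$ absolute. For $h$, and for zeros with $|a|\ge4r$, this is Harnack's inequality. For $|a|<4r$ it follows from $\Gamma(\zeta_0,a)\ge\log(3/2)$ and $\Gamma(\zeta,a)\le\log\big(16r/\big||\zeta|-|a|\big|\big)$.

Sum these bounds, and do the same for $w$. We obtain $t\in[2r,3r]$ such that $|uw|\ge e^{-C_1\Lambda}$ on $|\zeta|=t$, with $C_1$ absolute. On that circle $\log|u|$ and $\log|w|$ lie in $[-(C_1+1)\Lambda,\Lambda]$.

Suppose that $M_t(Y)\le e^{-C_1\Lambda}/t$. The logarithmic derivative of $we^{-G}/u$ is $Y/(uw)$, which then has modulus at most $1/t$ on the circle. So $\log|w|-\log|u|-\operatorname{Re}G$ varies there by at most $\pi$, and $\operatorname{Re}G$ varies by at most $(2C_1+8)\Lambda$. The Borel–Carathéodory inequality gives $M_r(G)\le(4C_1+17)\Lambda$. This is a contradiction if $C>4C_1+17$.

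Hence $M_{3r}(Y)\ge e^{-(C_1+3)\Lambda}$. Also $M_{R-1}(Y)\le3e^{3\Lambda}$. Apply the three-circles theorem with radii $1$, $3r$ and $R-1$. The conclusion follows because $\log(3r)/\log(R-1)\to1/\gamma<1$ as $r\to\infty$. ∎

The next lemma is the quantitative form of Borel's theorem.

**Lemma 3 (isolating one term).** For each $J\ge0$ and $\gamma>1$ there is $C=C(J,\gamma)\ge1$ with the following property. Let $r\ge C$, $R=r^\gamma$ and $\Lambda\ge\log r$. Let $u_0,\dots,u_J,G_1,\dots,G_J$ be holomorphic and bounded by $e^\Lambda$ on $|\zeta|\le R$. Suppose
$$M_2(u_0)\ge e^{-\Lambda},\qquad M_1(G_j)\le\Lambda,\qquad M_r(G_j)\ge C\Lambda\qquad(1\le j\le J).$$
Then $F=u_0+\sum_{j=1}^Ju_je^{G_j}$ satisfies $M_2(F)\ge e^{-C\Lambda}$.

*Proof.* We take $C\ge4$, so that $\Lambda\ge1$. Let $[F]_J=\max_{i\le J}M_1(F^{(i)})$. Since $[F]_J\le J!\,M_2(F)$, it suffices to prove $[F]_J\ge e^{-C\Lambda}$. We use induction on $J$, for all $\gamma$ at once. For $J=0$, the three-circles theorem with radii $1,2,4$ gives $M_1(u_0)\ge e^{-3\Lambda}$.

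Let $J\ge1$ and $\gamma'=(1+\gamma)/2$, so that $r^{\gamma'}\le R-1$ for large $r$. Let $C'$ be the constant in the induction hypothesis for $(J-1,\gamma')$. The constants $C_1,\dots,C_4$ below depend only on $J$ and $\gamma$, and $C$ is chosen last. Cauchy's estimates give
$$[u_Je^{G_J}]_{J-1}\le e^{C_1\Lambda}M_2(u_J).$$
Put $C_2=C'+C_1+1$.

*Case 1: $M_2(u_J)\le e^{-C_2\Lambda}$.* Apply the induction hypothesis to $F-u_Je^{G_J}$. This gives
$$[F]_J\ge e^{-C'\Lambda}-e^{-(C'+1)\Lambda}\ge e^{-(C'+1)\Lambda}.$$

*Case 2: $M_2(u_J)>e^{-C_2\Lambda}$.* We eliminate the last term. With $G_0=0$, let
$$\tilde F=u_JF'-(u_J'+G_J'u_J)F=\sum_{j=0}^{J-1}\tilde u_je^{G_j},$$
where
$$\tilde u_j=u_Ju_j'-u_J'u_j+(G_j'-G_J')u_Ju_j .$$
Lemma 2, with $C_2\Lambda$ in place of $\Lambda$, gives $M_1(\tilde u_0)\ge e^{-C_3\Lambda}$. We may take $C_3\ge5$, so that $M_{R-1}(\tilde u_j)\le4e^{3\Lambda}\le e^{C_3\Lambda}$ for all $j$.

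If $C\ge C'C_3$, the induction hypothesis applies to $\tilde F$ with $C_3\Lambda$ in place of $\Lambda$. It gives $[\tilde F]_{J-1}\ge e^{-C'C_3\Lambda}$. Finally, Leibniz's rule and Cauchy's estimates give $[\tilde F]_{J-1}\le e^{C_4\Lambda}[F]_J$. ∎

**Lemma 4 (localizing a cancellation).** For each $J$ and $\gamma>1$ there is $C$ with the following property. Let $R\ge C$ and $\Lambda\ge\log R$. Let $G_1,\dots,G_{J'}$, with $J'\le J$, be holomorphic on $|\zeta|\le R$ with $M_R(G_j)\le e^\Lambda$ and $M_1(G_j)\le\Lambda$. Let $c_j\in\{-1,1\}$. If
$$M_2\Big(1+\sum_jc_je^{G_j}\Big)<e^{-C\Lambda},$$
then there is a set $I$ of indices such that
$$M_{R^{1/\gamma}}(G_j)\le C\Lambda\quad(j\in I),\qquad M_2\Big(1+\sum_{j\in I}c_je^{G_j}\Big)<e^{-\Lambda}.$$

*Proof.* Let $\gamma_1=\gamma^{1/(J+1)}$ and $C_1=2\max_{i\le J}C(i,\gamma_1)$. For $0\le i\le J+1$ put
$$R_i=R^{\gamma_1^{-i}},\qquad\Lambda_i=C_1^i\Lambda,\qquad I_i=\{j:M_{R_i}(G_j)\le\Lambda_i\}.$$
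The sets $I_i$ increase with $i$, so $I_i=I_{i+1}$ for some $i\le J$. Take $I=I_i$ and $u_0=1+\sum_{j\in I}c_je^{G_j}$.

For large $R$ we have $M_{R_i}(u_0)\le e^{2\Lambda_i}$. Every $j\notin I$ satisfies $M_{R_{i+1}}(G_j)>C_1\Lambda_i$. Suppose $M_2(u_0)\ge e^{-2\Lambda_i}$. Then Lemma 3, with $r=R_{i+1}$, exponent $\gamma_1$ and $2\Lambda_i$ in place of $\Lambda$, shows that the full sum has $M_2\ge e^{-\Lambda_{i+1}}$. This contradicts the hypothesis if $C\ge C_1^{J+1}$. ∎

**Lemma 5 (truncation).** Let $v$ be holomorphic with $|v|\le H$ on $|\zeta|\le t$, where $t\ge2$. Let $Q$ be its Taylor polynomial of degree $m\ge1$, and put $m_t=es(t/2)^s$. Then
$$M_1(v-Q)\le Ht^{-m},\qquad |Q(\zeta)|\le2H\max\{1,(m/m_t)^{m/s}\}\,e^{|\zeta|^s}\quad(\zeta\in\mathbb C).$$

*Proof.* The $j$th Taylor coefficient is at most $Ht^{-j}$ in modulus. This gives the first bound, and also $|Q(\zeta)|\le2H\max\{1,(2|\zeta|/t)^m\}$. Now use $y^m\le\{m/(es)\}^{m/s}e^{y^s}$ for $y\ge0$. ∎

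**Lemma 6 (density estimation).** There is $N_0(s,A,D)$ such that, if $N\ge N_0$ and the data have density $p_g$ on $\mathbb B$ with $g\in\mathcal M_K(s,A,R)$, then $g$ fits with probability at least $1-N^{-2}$.

*Proof.* Let $m=\lceil\log N\rceil$ and $b=(m+1)^D$. The function $p_g$ is uniformly bounded on $|z|\le e\sqrt D$. Its Taylor polynomial of degree $m$ therefore has error $O(e^{-m})$ on $\mathbb B$, and $\|\mathrm E\hat p-p_g\|=O(1/N)$.

On $\mathbb B$ we have $\sum_j\varphi_j^2\le b^2$. Thus $\|\hat p-\mathrm E\hat p\|$ has mean at most $b/\sqrt N$, and it changes by at most $2b/N$ when one observation changes. By McDiarmid's inequality it exceeds $b(1+2\sqrt{\log N})/\sqrt N=o(\epsilon_N)$ with probability at most $N^{-2}$. ∎

## Appendix B. Proofs

### B.1 Notation and Restriction to Lines

For $x\in\mathbb B$, write $f^x(\zeta)=f(\zeta x)$. Constants $c,C>0$ may depend on the parameters fixed in the statement being proved. The length of any list in $\mathcal M_K(s,A,R)$ is at most $e^{2A}$, so dependence on $K$ is absorbed into dependence on $A$.

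**Lemma 7.** Fix $s,A,D,d$ and $\kappa>0$, and let $R$ be sufficiently large. If $g\in\mathcal M_K(s,A,R)$ and $\Delta_d(g)\ge\Delta>0$, then there is $E\subseteq\mathbb B$ of measure at least one such that
$$M_t(g_k^x-g_l^x)\ge c\,\Delta^{1+\kappa}t^d\qquad(x\in E,\ k\ne l,\ 1\le t<R/\sqrt D).$$

*Proof.* Let $a$ be $g_k-g_l$ minus its Taylor terms of degree below $d$. Then $\sup_{\mathbb B}|a|\ge\Delta$, and $a$ is uniformly bounded on each fixed ball.

Apply Lemma 1 with $\mu=K^{-2}$ and exponent $1/(1+\kappa)$. For small $c_1$, it shows that the set $\{x\in\mathbb B:|a(x)|<c_1\Delta^{1+\kappa}\}$ has measure below $K^{-2}$. Remove these sets for all pairs to obtain $E$.

The function $a^x$ vanishes to order $d$ at zero, so $M_t(a^x)\ge t^d|a(x)|$. Cauchy's estimates give $M_t(a^x)\le(d+1)M_t(g_k^x-g_l^x)$. ∎

### B.2 Proof of Proposition 1

Borel's theorem states that $e^{G_1},\dots,e^{G_J}$ are linearly independent if the $G_j$ are entire on $\mathbb C$ and no two differ by a constant.

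For (a), the identity $p_g=p_h$ extends to $\mathbb C^D$. Choose $x\in\mathbb B$ such that every nonconstant difference of two functions from the combined list takes different values at $x$ and at $0$. Restrict to the line through $x$ and collect proportional terms. By Borel's theorem, the coefficients in each group sum to zero. Each group has at most one term from each list, so it consists of one $g_k$ and one equal $h_l$.

For (b), the function $\psi(z)=\tanh\{\pi z_1/(4R)\}$ has modulus below one on the tube. Write $p=p(1+\psi)/2+p(1-\psi)/2$. ∎

### B.3 Proof of Proposition 2

Choose $\kappa>0$ and $\gamma>1$ with $d\kappa+d(1-\gamma^{-3})<\eta/2$. Choose $s'$ with $\max(s/\gamma,s-\eta)<s'<s$. Put
$$t_i=t^{\gamma^{-i}},\qquad\Lambda_1=t^{s'},\qquad\Lambda_2=T\log^2t .$$
All statements below are for large $t$. In particular $\sqrt D\,t_1<R$.

Apply Lemma 7 with $\Delta=Tt^{\eta-d}\ge t^{-d}$. For $x\in E$ and $k\ne l$ it gives
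$$M_{t_3}(g_k^x-g_l^x)\ge cTt^{\eta/2},\tag{1}$$
and the right side is much larger than $\Lambda_2$.

Fix $x\in E$ and $k$, and write
$$(p_g^x-p_h^x)e^{-g_k^x}=1+\sum_{l\ne k}e^{g_l^x-g_k^x}-\sum_le^{h_l^x-g_k^x}.$$
By Lemma 1 with exponent $1/2$, this function has $M_2\le C\exp(-t^s/2)$. Each exponent $G_j$ on the right satisfies $M_1(G_j)\le C$ and $M_{t_1}(G_j)\le\exp(Ct^{s/\gamma})\le e^{\Lambda_1}$.

We apply Lemma 4 twice. The first application, with radius $t_1$ and $\Lambda=\Lambda_1$, gives a partial sum with $M_2<e^{-\Lambda_1}$ whose exponents satisfy $M_{t_2}(G_j)\le C\Lambda_1$.

Now $C\Lambda_1\le e^{\Lambda_2}$ and $\Lambda_2=o(\Lambda_1)$. So Lemma 4 applies to this partial sum, with radius $t_2$ and $\Lambda=\Lambda_2$. It gives a further partial sum with $M_2<e^{-\Lambda_2}$ whose exponents satisfy $M_{t_3}(G_j)\le C\Lambda_2$.

By (1), no exponent $g_l^x-g_k^x$ remains. Hence there is a set $I_k\subseteq\{1,\dots,K'\}$ with
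$$M_2\Big(1-\sum_{l\in I_k}e^{h_l^x-g_k^x}\Big)<e^{-\Lambda_2},\qquad M_{t_3}(h_l^x-g_k^x)\le C\Lambda_2\quad(l\in I_k).$$
The first inequality shows that $I_k$ is nonempty. The second, together with (1), shows that $I_1,\dots,I_K$ are disjoint. Thus $K'=K$ and each $I_k$ is a singleton.

Setting $\zeta=1$, we obtain for each $x\in E$ a permutation $\sigma$ with $\max_k|g_k(x)-h_{\sigma(k)}(x)|\le2e^{-\Lambda_2}$. One permutation works on a set of measure at least $1/K!$. Lemma 1 then gives $\ell_r(g,h)\le Ce^{-\Lambda_2/2}\le e^{-T}$. ∎

We record one consequence. Take $d=1$, $T=t^{\min(1,s)/2}$ and $\eta=\min(1,s)/4$. For $R=\infty$ and fixed $\Delta>0$,
$$\ell_r(g,h)\to0\ \text{ as }\ \|p_g-p_h\|\to0,\ \text{ uniformly over }\Delta_1(g)\ge\Delta.\tag{2}$$

### B.4 Proof of Proposition 3

Relabel $h$ so that $\delta:=\ell_r(g,h)=\max_jM_r(v_j)$, where $v_j=h_j-g_j$. Since $\Delta_1\ge\Delta_d$, (2) allows us to assume that $\delta>0$ is small. Put $T=\log(1/\delta)$. Choose
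$$1/d<b<a<1/s,\qquad as<\lambda<1,\qquad a/\lambda<a'<1/s .$$
Let $E$ be the set from Lemma 7 with $\kappa=1$. By Lemma 1 there are $k$ and $x\in E$ with $|v_k(x)|\ge\delta^{1+\lambda/2}$.

For every $j$ we have $M_2(v_j^x)\le\delta$ and $\log M_{T^{a'}}(v_j^x)\le CT^{a's}=o(T)$. The three-circles theorem gives
$$M_{T^a}(v_j^x)\le\delta^{\,1-a/a'-o(1)}\le\tfrac12\delta^{1-\lambda}.$$

Define $u_j=(e^{v_j^x}-1)/\delta$, $G_j=g_j^x-g_k^x$ and $\Lambda=\lambda T$. Then
$$M_{T^a}(u_j)\le e^\Lambda,\qquad M_2(u_k)\ge|u_k(1)|\ge\tfrac12\delta^{\lambda/2}\ge e^{-\Lambda}.$$
For $j\ne k$ we have
$$M_1(G_j)\le C,\qquad\log M_{T^a}(G_j)\le CT^{as}\le\Lambda,\qquad M_{T^b}(G_j)\ge cT^{bd}.$$
Since $bd>1$, the last bound is much larger than $\Lambda$.

Lemma 3, with inner radius $T^b$ and $\gamma=a/b$, therefore applies to
$$\delta^{-1}(p_h^x-p_g^x)e^{-g_k^x}=u_k+\sum_{j\ne k}u_je^{G_j}.$$
With $C_*=C(K-1,a/b)$, it gives $M_{2\sqrt D}(p_h-p_g)\ge c\,\delta^{1+C_*\lambda}$. By Lemma 1, the proposition holds for every $\alpha<1/(1+C_*\lambda)$.

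If $d>5s$, take $b=2/d$, $a=4/d$ and $\lambda=5s/d$. Then $C_*=C(K-1,2)$ does not depend on $d$ or $s$. So we can take $\alpha>1-C_Ks/d$ with $C_K=5C(K-1,2)$. If $d\le5s$, this inequality holds because its right side is not positive. ∎

### B.5 Proof of Theorem 1 and Corollary 1

By Assumption 1, $g_o\in\mathcal M_{K_o}(L,L,\infty)$ for large $L$. Let $L_*$ be the least $L$ such that $p_{g_o}=p_g$ on $\mathbb B$ for some $g\in\bigcup_K\mathcal M_K(L,L,\infty)$. Choose such a $g$ at level $L_*$ with $K$ minimal. No two of its terms are proportional, since otherwise they could be merged. By Proposition 1(a), $K=K_o$ and $g=g_o$ up to order.

By Lemma 6 and the Borel–Cantelli lemma, almost surely $g_o$ fits for all large $N$. Consider the classes with $L<L_*$, and those with $L=L_*$ and $K<K_o$. Finitely many of them are nonempty. Each gives a compact subset of $L^2(\mathbb B)$ that does not contain $p_{g_o}$. So for large $N$ none of their members fits, and
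$$\hat L=L_*,\qquad\hat K=K_o,\qquad\|p_{\hat g}-p_{g_o}\|\le2\epsilon_N .$$
Part (a) now follows from (2).

Under the condition in (b), $\Delta_d(g_o)>0$ for every $d$. Apply Proposition 3 with $s=A=L_*$ and $d$ large enough that $C_{K_o}L_*/d<\eta$. This proves (b).

For the corollary, represent the process as
$$W(z)=\exp\Big(-\tfrac12\sum_iz_i^2\Big)\sum_{j\in\mathbb N_0^D}\xi_j\,z^j/\sqrt{j!},$$
with independent standard normal $\xi_j$. Almost surely this function is entire of order at most two. Also $\int f_ke^{W_k}<\infty$ almost surely, because its expectation is $e^{1/2}$.

Every Taylor coefficient of $W_k-W_l$ is a nondegenerate normal variable. Hence no log-ratio is a polynomial, and Theorem 1 applies. In particular, $K$ is almost surely a measurable function of the data sequence. The posterior statement follows from martingale convergence, as in Doob's argument (see Miller, 2022). ∎

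### B.6 Proof of Theorem 2

(a) By Lemma 6, $g_o$ fits with probability at least $1-N^{-2}$. On this event $\hat K\le K_o$ and $\|p_{\hat g}-p_{g_o}\|\le2\epsilon_N$. Put $t=3^{-1/s}r_N$, so that $\exp(-t^s)\ge N^{-1/3}\ge2\epsilon_N$. Proposition 2, with $d=T=1$ and $\min(\eta/2,s)$ in place of $\eta$, gives $\hat K=K_o$.

(b) Put $t=r_N$, and let $p_g$ be proportional to $e^{z_1/t}+e^{-z_1/t}$. Then $g\in\mathcal M_2(s,A,R)$ for large $A$, and $\Delta_1(g)=2/t$. The function $v(\zeta)=\log\cosh(\zeta/t)$ is holomorphic and bounded by one on $|\zeta|\le t$.

If $t=R$, then $p_g\propto e^{v(z_1)}$ is itself a one-component density in the class.

Otherwise $t^s=\log N$. Apply Lemma 5 with $m=\lfloor m_t\rfloor$. It gives $|Q(\zeta)|\le2e^{|\zeta|^s}$ and $M_1(v-Q)\le t^{-m}\le1/N$. The density $p_h\propto e^{Q(z_1)}$ has $h\in\mathcal M_1(s,A,R)$, and its total variation distance from $p_g$ is $O(t^{-m})=o(1/N)$. So the laws of the two samples are within total variation distance $1/3$. ∎

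### B.7 Proof of Theorem 3

*Upper bounds.* Use a minimizer of $\|\hat p-p_h\|$ over $\mathcal M_K(s,A,\infty)$. The loss is bounded, and outside an event of probability $N^{-2}$ the mixture error is at most $2\epsilon_N$. If $d>s$, apply Proposition 3. If $d\le s$, apply Proposition 2 with $t^s=\log\{1/(2\epsilon_N)\}$ and $T=t^{d-2\eta}$, for arbitrarily small $\eta$.

*Lower bounds.* Let $g_k(z)=kz_1^d-c_0$, where $c_0$ normalizes $p_g$. By Chebyshev's theorem, $\Delta_d(g)=2^{1-d}$. Take $A$ large enough that $g\in\mathcal M_K(s,A-1,\infty)$.

For small $\delta=e^{-T}$, let $v(\zeta)=\log(1+\delta e^{\zeta^d})$. On $\mathbb B$,
$$e^{g_1+v(z_1)}+(1-\delta)e^{g_2}=e^{g_1}+e^{g_2}.$$
If $t^d\le T/2$, then $v$ is holomorphic on $|\zeta|\le t$ and bounded there by $H=2\delta e^{t^d}$. Let $Q$ be its Taylor polynomial of degree $m$, and put $\epsilon=Ht^{-m}$.

Form $h$ from $g$ by adding $Q(z_1)$ to $g_1$, adding $\log(1-\delta)$ to $g_2$, and renormalizing. Then $\sup_{\mathbb B}|p_h-p_g|=O(\epsilon)$. We choose $t$ and $m$ below so that, as $\delta\to0$,
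$$\epsilon=o(\delta),\qquad\sup_\zeta|Q(\zeta)|e^{-|\zeta|^s}=o(1).\tag{3}$$
Under (3), $h$ belongs to the parameter set and $\ell(g,h)\ge\delta/2$. The densities are bounded below, so their chi-squared divergence is $O(\epsilon^2)$. Le Cam's two-point bound then gives $\delta_N\ge c\delta$ whenever $N\epsilon^2\to0$.

*Case $d\le s$.* Take $t=(T/2)^{1/d}$ and $m=\lfloor m_t\rfloor$. Then $H=2\delta^{1/2}$ and $\epsilon\le\exp(-cT^{s/d}\log T)$, so (3) holds by Lemma 5. The choice $T=C(\log N/\log\log N)^{d/s}$ makes $\epsilon\le1/N$. Thus $\log(1/\delta_N)\le C'(\log N/\log\log N)^{d/s}$.

*Case $d>s$.* Take $t=(T/\log T)^{1/d}$ and $m=\lfloor\kappa T/\log T\rfloor$, where $0<\kappa<sd/(d-s)$. Then
$$H=\delta^{1-o(1)},\qquad(m/m_t)^{m/s}=\delta^{-\kappa(1/s-1/d)+o(1)},\qquad\epsilon=\delta^{1+\kappa/d-o(1)}.$$
Since $\kappa(1/s-1/d)<1$, (3) holds by Lemma 5. Hence $\delta_N\ge N^{-1/\{2(1+\kappa/d)\}-o(1)}$. Letting $\kappa$ increase to $sd/(d-s)$ gives the claim. ∎

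### B.8 Proof of Theorem 4

Write $K=K_o$. Let $q\in\mathcal H_{K'}(A)$ with $K'<K$, and put $F=(p-q)/\phi$. Let $\|\cdot\|_\phi$ denote the $L^2$ norm under the standard normal law. All constants depend only on $A$ and $\Delta$.

*Step 1: $\|F\|_\phi\ge\epsilon_1>0$.* We use Maurey's sampling argument (see Barron, 1993). Sampling $n$ points from the normalized $\nu_k$ gives a sum $b_k^*$ of $n$ cosines with $\|b_k-b_k^*\|_\phi\le A/\sqrt n$.

Let $V$ be spanned by the sampled frequencies and by all vectors $\mu_k$ that appear in $p$ or $q$. Then $\dim V\le K(n+2)$. Write $\|\cdot\|_V$ for the Gaussian $L^2$ norm on $V$. By Markov's inequality there is $y\in V^\perp$ with
$$\|F(\cdot+y)\|_V^2\le3\|F\|_\phi^2,\qquad\sum_k\|b_k(\cdot+y)-b_k^*\|_V^2\le3KA^2/n .$$
The standard deviation of $(a_k-a_l)(\cdot+y)$ on $V$ is therefore at least $\Delta-2A/\sqrt n-2A\sqrt{3K/n}$. Fix $n$ so that this exceeds $\Delta/2$.

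All exponents of $p/\phi$ and $q/\phi$, restricted to $y+V$, are entire functions of $v\in V$. They are bounded by $A+A|v|+Ae^{A|v|}$ for complex $v$, and by $2A+A|v|$ for real $v$.

Fix $\dim V$, $K$ and $K'$, which take finitely many values. The pairs of lists that obey these bounds and the standard deviation bound $\Delta/2$ form a compact set, by Montel's theorem and dominated convergence. On this set, the Gaussian $L^2$ distance between the two sums is continuous. It is positive by Proposition 1(a), applied after merging proportional terms in the shorter list. So it is bounded below, which proves Step 1.

*Step 2: $d_H(p,q)\ge2\epsilon_0>0$.* Expanding the exponential shows that $e^{b_k}$ is the Fourier transform of a complex measure $\tilde\nu_k$ with $\int(1+|\omega|)\,d|\tilde\nu_k|\le C$.

In $F$, replace each factor $e^{\mu^\top x}$ by $\chi(\mu^\top x)$, where $\chi(t)$ is $e^t$ times a smooth compactly supported cutoff. For a sufficiently wide cutoff, the resulting function $\psi$ satisfies
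$$\|F-\psi\|_\phi\le\epsilon_1/2,\qquad\psi(x)=\int e^{i\omega^\top x}\lambda(d\omega),\qquad\int|\omega|\,d|\lambda|\le C .$$
Hence $\int\psi\,(p-q)=\int\psi F\phi\ge\epsilon_1^2/2$.

Every projection on a unit vector has second moment at most $C$ under $p$ and $q$. Its two distribution functions therefore differ at $t$ by at most $\min\{d_H(p,q),C/t^2\}$. Integration by parts gives
$$\Big|\int e^{i\omega^\top x}(p-q)\Big|\le C|\omega|\,d_H(p,q)^{1/2}.$$
Integrating against $|\lambda|$ gives $\epsilon_1^2/2\le C\,d_H(p,q)^{1/2}$. This proves Step 2.

*Step 3: sampling.* Halfspaces have Vapnik–Chervonenkis dimension $D+1$. By the standard uniform deviation bound for such classes, $d_H(\hat P_N,p)\le\epsilon$ with probability at least $1-\beta$. On this event $\hat K(\epsilon)\le K$. A smaller value would give some $q$ with $d_H(p,q)\le2\epsilon<2\epsilon_0$, contradicting Step 2.

*Converse.* We use the usual two-component construction (see Gassiat and Naulet, 2026). Compare $\mathcal N(0,I)$ with $\frac12\mathcal N(\mu,I)+\frac12\mathcal N(-\mu,I)$, where $\mu$ is uniform on $\{\pm D^{-1/2}\}^D$. For an independent copy $\mu'$, the chi-squared divergence between the laws of the samples satisfies
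$$1+\chi^2=\mathrm E\cosh^N(\mu^\top\mu')\le\mathrm E\exp\{N(\mu^\top\mu')^2/2\}\le(1-N/D)^{-1/2}.$$
For $N\le D/4$, the total variation distance is therefore below $1/3$. ∎
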